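\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\dep}{dep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Non-decaying Poincar\'e constants in $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Averaging the powers of a stochastic matrix reduces its Poincar\'e
  constant with respect to any superreflexive space. Mendel and Naor
  conjectured that some normed space, and even $\ell^\infty$, lacks this
  uniform decay property. We prove their conjecture: the property fails
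  in $c_0$ and in every Banach space without finite cotype. For graphs of
  bounded degree decay does hold in these spaces, and we show that its
  worst-case rate is exactly logarithmic.\\

  keywords: nonlinear spectral gap, Poincar\'e inequality, uniform decay,
  Banach space, cotype.
\end{abstract}

\section{Introduction}

Let $V$ be a set with $n$ elements. A matrix $A=(a_{xy})_{x,y\in V}$ is
\emph{symmetric stochastic} if $a_{xy}=a_{yx}\geq0$ and each row has sum
one. Its \emph{Ces\`aro averages} are
\[
\calA_t(A):=\frac1t\sum_{s=0}^{t-1}A^s,\qquad t\in\N .
\]
The \emph{stationary chain} of $A$ is the Markov chain $(Z_s)_{s\geq0}$
with transition matrix $A$ and with $Z_0$ uniformly distributed in $V$.

Let $(X,d_X)$ be a metric space and $1\leq p<\infty$. For $f,g:V\to X$ put
\begin{align*}
\calE(f,g)&:=\frac1{n^2}\sum_{x,y\in V}d_X(f(x),g(y))^p,\\
\calE_A(f,g)&:=\frac1n\sum_{x,y\in V}a_{xy}\,d_X(f(x),g(y))^p .
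\end{align*}
The \emph{Poincar\'e constant} $\gamma_p(A,X)$ is the infimum of those
$\gamma>0$ for which
\[
\calE(f,g)\leq\gamma\,\calE_A(f,g),\qquad\forall f,g:V\to X,
\]
and is $\infty$ if there is no such $\gamma$. In \cite{MN14} it is written
$\gamma_+(A,d_X^p)$. For $X=\mathbb{R}$ and $p=2$ it is the reciprocal of
the absolute spectral gap of $A$.

All Banach spaces are real, and $c_0$, $\ell^\infty$ and $\ell^\infty_n$
carry the supremum norm. For a scalar or vector random variable $Y$ we
write $|Y|_p=(\Ex\|Y\|^p)^{1/p}$, and $p'=p/(p-1)$. If $\rho$ is a
pseudometric on a finite set $V$, the \emph{Fr\'echet map}
$x\mapsto(\rho(x,v))_{v\in V}$ sends $V$ into $\ell^\infty_n\subset c_0$
and preserves distances. By the Maurey--Pisier theorem \cite{MP}, a Banach
space has no finite cotype if and only if it contains
$(1+\varepsilon)$-isomorphic copies of $\ell^\infty_n$ for all $n$ and all
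$\varepsilon>0$. These two facts give
\begin{equation}\label{eq:same}
\gamma_p(A,X)=\gamma_p(A,c_0)
\end{equation}
for every $A$ and every Banach space $X$ without finite cotype.

For real functions and $p=2$, the spectral theorem shows that passing from
$A$ to $\calA_t(A)$ divides a large Poincar\'e constant by a factor of
order at least $t$. Mendel and Naor \cite{MN14} extended this to
superreflexive spaces: for each such $X$ there are $p\geq2$ and $C>0$ with
\[
\gamma_p(\calA_t(A),X)\leq C\max\left\{1,\frac{\gamma_p(A,X)}{t}\right\}
\]
for all $A$ and $t$. This \emph{nonlinear spectral calculus} is a main
ingredient of their construction of super-expanders. They also proved it
for Hadamard spaces \cite{MN13}. The following qualitative form of it is a
minimal requirement for their construction.

\begin{definition}[{\cite[\S 9.2]{MN14}}]\label{def:udp}
  The pair $(X,d_X^p)$ has the \emph{uniform decay property} if for every
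  $M>1$ there are $t\in\N$ and $\Gamma\geq1$ such that every symmetric
  stochastic matrix $A$, of any size, satisfies
  \[
  \gamma_p(A,X)\geq\Gamma\quad\Longrightarrow\quad
  \gamma_p(\calA_t(A),X)\leq\frac{\gamma_p(A,X)}{M}.
  \]
\end{definition}

Mendel and Naor found a metric space without this property. Its metric is
a logarithmic transform of the distance of $\ell^\infty$, and the matrices
come from expanders. Their example does not decide the case of any normed
space, because enlarging $X$ may increase $\gamma_p(A,X)$ much more than it
increases $\gamma_p(\calA_t(A),X)$. They made the following conjecture
\cite[\S 9.2]{MN14}, which we restate:
\begin{quotation}
  \noindent $\bullet$ There are normed spaces which fail the uniform decay
  property, and $\ell^\infty$ is one of them.
\end{quotation}
To our knowledge both assertions have remained open.

We prove the conjecture, for every $p\geq1$. We construct matrices whose
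Poincar\'e constants in $c_0$ are arbitrarily large and lose an arbitrarily
small fraction of their value under averaging. The same matrices work in
every Banach space without finite cotype. We then show that unbounded
degrees are necessary: for graphs of degree at most $D$ and $p>1$, the
decay factor that can be guaranteed in these spaces has exact order
$(\log t/\log D)^p$. We do not decide whether a space of finite cotype can
fail the uniform decay property.

\section{Non-decaying Poincar\'e constants in $c_0$}

Let $K,N,q\in\N$, with $K$ odd. Put
\[
Q=\{1,\dots,K\}^N\subset\Z^N,\qquad V=\{1,\dots,q\}^Q,\qquad n=|V| .
\]
Let $e_1,\dots,e_N$ be the unit vectors of $\Z^N$. Given
$u\in\{\pm e_1,\dots,\pm e_N\}$, we call $y\in V$ a \emph{$u$-shift} of
$x\in V$ if
\begin{equation}\label{eq:shift}
y(z)=x(z+u)\qquad\text{whenever } z,\,z+u\in Q .
\end{equation}
The values of $y$ on one face of $Q$ are free, so $x$ has exactly
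$q^{K^{N-1}}$ $u$-shifts. Let $P_u$ be the transition matrix which sends
$x$ to one of them, chosen uniformly. Since $y$ is a $u$-shift of $x$
exactly when $x$ is a $(-u)$-shift of $y$, the transpose of $P_u$ is
$P_{-u}$. Hence each $P_u$ is doubly stochastic, and
\begin{equation}\label{eq:A}
A=\frac1{2N}\sum_{i=1}^N\left(P_{e_i}+P_{-e_i}\right)
\end{equation}
is symmetric stochastic.

For $N=1$ this is the random walk on a de Bruijn graph \cite{dB}. We bound
its Poincar\'e constant by the classical method of paths, as in \cite{DS}.
For the lower bound we compare long moves along one axis with short moves
along many axes, a comparison which also underlies the notion of metric
cotype \cite{MN08}.

\begin{lemma}\label{lem:upper}
  The matrix \eqref{eq:A} satisfies $\gamma_p(A,X)\leq K^p$ for every
  metric space $X$ and every $p\geq1$.
\end{lemma}
\begin{proof}
  Choose $u\in\{\pm e_1,\dots,\pm e_N\}$ and $Y_0\in V$ uniformly and
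  independently. Generate $Y_1,\dots,Y_K$ with the transition matrix
  $P_u$, keeping the same $u$ at all steps.

  Conditionally on $u$, each $Y_j$ is uniform. Averaging over $u$, we see
  that $(Y_j,Y_{j+1})$ takes the value $(x,y)$ with probability
  $a_{xy}/n$. By symmetry, so does $(Y_{j+1},Y_j)$. After $K$ shifts in
  one direction, all the entries of $Y_0$ have been replaced by
  independent uniform entries. Thus $(Y_0,Y_K)$ is uniform in $V\times V$.

  Let $f,g:V\to X$. As $K$ is odd, the alternating sequence
  \[
  f(Y_0),\ g(Y_1),\ f(Y_2),\ \dots,\ g(Y_K)
  \]
  ends with a value of $g$. The distance between any two consecutive terms
  has $L^p$ norm $\calE_A(f,g)^{1/p}$. The triangle and Minkowski
  inequalities give $\calE(f,g)^{1/p}\leq K\,\calE_A(f,g)^{1/p}$.
\end{proof}

\begin{proposition}\label{pro:lower}
  Let $p\geq1$, $0<\varepsilon<1$, $t\in\N$, and let $K$ be odd. There are
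  $N$ and $q$ such that, for the matrix \eqref{eq:A} and every convex
  combination $B$ of $I,A,\dots,A^t$,
  \[
  \gamma_p(B,c_0)\geq(1-\varepsilon)K^p .
  \]
\end{proposition}
\begin{proof}
  Call a sequence of shifts a \emph{block} if no two of them are along the
  same axis. Join $x$ to $y$ if some block leads from $x$ to $y$. The
  reverse of a block is a block, so this defines an undirected graph on
  $V$. Let $\rho$ be its graph distance. Any $y$ can be reached from any
  $x$ by $K$ single shifts, so $\rho\leq K$.

  We claim that
  \begin{equation}\label{eq:far}
  x(Q)\cap y(Q)=\emptyset\quad\Longrightarrow\quad\rho(x,y)=K .
  \end{equation}
  Suppose that $\rho(x,y)\leq K-1$. Then there are $x=x_0,x_1,\dots,x_S=y$
  such that $x_j$ is a $u_j$-shift of $x_{j-1}$ and each axis is used at
  most $K-1$ times. Put $b_0=0$ and $b_j=u_1+\dots+u_j$. In each
  coordinate, the largest and the smallest of the values taken by
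  $b_0,\dots,b_S$ differ by at most $K-1$. So there is $z\in\Z^N$ with
  $z-b_j\in Q$ for all $j$. By \eqref{eq:shift},
  \[
  x_j(z-b_j)=x_{j-1}(z-b_{j-1}),\qquad j=1,\dots,S .
  \]
  Therefore $x(z)=y(z-b_S)$, which proves \eqref{eq:far}.

  Let $f:V\to c_0$ be the Fr\'echet map of $\rho$. Two independent uniform
  elements of $V$ have a value in common with probability at most
  $K^{2N}/q$. Hence, by \eqref{eq:far},
  \[
  \calE(f,f)\geq\left(1-K^{2N}/q\right)K^p .
  \]
  On the other hand, each step of the stationary chain of $A$ is a shift
  along an axis chosen uniformly and independently. For $s\leq t$, the
  first $s$ steps form a block except with probability at most $t^2/N$.
  Thus
  \[
  \calE_{A^s}(f,f)=\Ex\,\rho(Z_0,Z_s)^p\leq1+K^pt^2/N,\qquad s=0,\dots,t .
  \]
  The same bound holds for $\calE_B(f,f)$, which is linear in $B$. It
  follows that
  \[
  \gamma_p(B,c_0)\geq\frac{1-K^{2N}/q}{1+K^pt^2/N}\;K^p .
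  \]
  It remains to choose first $N$ and then $q$ sufficiently large.
\end{proof}

Since Lemma~\ref{lem:upper} holds in every metric space, the example
survives when the space is enlarged.

\begin{theorem}\label{teo:main}
  Let $p\geq1$ and $\Lambda\geq1$. Let $X$ be a metric space in which
  every finite metric space embeds with bi-Lipschitz distortion at most
  $\Lambda$. Then for all $M>\Lambda^p$, $t\in\N$ and $\Gamma\geq1$ there
  is a symmetric stochastic matrix $A$ such that
  \begin{equation}\label{eq:fail}
  \Gamma\leq\gamma_p(A,X)<\infty,\qquad
  \gamma_p(\calA_t(A),X)>\frac{\gamma_p(A,X)}{M}.
  \end{equation}
  In particular, $(X,d_X^p)$ fails the uniform decay property.
\end{theorem}
\begin{proof}
  Given $f,g:V\to c_0$, compose them with an embedding of the finite set
  $f(V)\cup g(V)$ into $X$. This shows that
  $\gamma_p(B,X)\geq\Lambda^{-p}\gamma_p(B,c_0)$ for every symmetric
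  stochastic matrix $B$.

  Choose $\varepsilon>0$ with $(1-\varepsilon)\Lambda^{-p}>1/M$, and an
  odd $K$ with $K^p\geq M\Gamma$. Let $A$ be given by
  Proposition~\ref{pro:lower}. For $B=A$ and for $B=\calA_t(A)$ we have
  \[
  \gamma_p(B,X)\geq(1-\varepsilon)\Lambda^{-p}K^p>K^p/M\geq\Gamma .
  \]
  Since $\gamma_p(A,X)\leq K^p$ by Lemma~\ref{lem:upper}, we obtain
  \eqref{eq:fail}.
\end{proof}

A Banach space without finite cotype satisfies the hypothesis for every
$\Lambda>1$. This settles the conjecture.

\begin{corollary}
  Let $X$ be a Banach space without finite cotype and let $p\geq1$. Then
  $(X,\|\cdot\|^p)$ fails the uniform decay property, and the condition in
  Definition~\ref{def:udp} fails for every $M>1$. This applies to $c_0$,
  to $\ell^\infty$, and to the reflexive space
  $\left(\bigoplus_n\ell^\infty_n\right)_{\ell^2}$.
\end{corollary}

\section{Graphs of bounded degree}

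For an integer $D\geq2$, let $\calM_D$ be the class of symmetric stochastic
matrices whose nonzero entries are at least $1/D$. It contains the
normalized adjacency matrices of all regular graphs of degree at most $D$,
with loops and multiple edges allowed. In this section $1<p<\infty$.

We first prove that decay holds in $\calM_D$. The next lemma smooths a
function along the chain and then passes to a martingale. This technique
comes from the theory of Markov cotype \cite{Ball,MN14}.

\begin{lemma}\label{lem:smooth}
  Let $A$ be a symmetric stochastic matrix on $V$, with stationary chain
  $(Z_s)$. Let $t\geq2$, $f,g:V\to c_0$ and
  $\delta=\calE_{\calA_t(A)}(f,g)^{1/p}$. Put
  \[
  h=\calA_t(A)g,\qquad h^*=\max_{0\leq s\leq t}\|h(Z_s)-h(Z_0)\| .
  \]
  Then
  \[
  \calE(f,g)^{1/p}\leq\calE(h,h)^{1/p}+3\delta,\qquad
  |h^*|_p\leq20p'\delta .
  \]
\end{lemma}
\begin{proof}
  Let $\delta_s=|f(Z_0)-g(Z_s)|_p$. By stationarity and symmetry,
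  $|f(Z_j)-g(Z_s)|_p=\delta_{|s-j|}$. Jensen's inequality gives
  \begin{equation}\label{eq:fh}
  |f(Z_0)-h(Z_0)|_p\leq\frac1t\sum_{s=0}^{t-1}\delta_s\leq\delta .
  \end{equation}
  Take $s$ with $\delta_s\leq\delta$, and let $Y$ be uniform in $V$ and
  independent of the chain. The first assertion follows from the triangle
  inequality along $f(Y)$, $h(Y)$, $h(Z_0)$, $f(Z_0)$, $g(Z_s)$.

  For $1\leq j\leq t-1$, both $|f(Z_0)-f(Z_t)|_p$ and $|g(Z_0)-g(Z_t)|_p$
  are at most $\delta_j+\delta_{t-j}$. Averaging over $j$, we find that
  both are at most $2t\delta/(t-1)\leq4\delta$. Put
  $b=h-Ah=(g-A^tg)/t$. Using \eqref{eq:fh} and Jensen's inequality again,
  \[
  |h(Z_t)-h(Z_0)|_p\leq6\delta,\qquad |b(Z_0)|_p\leq4\delta/t .
  \]
  The process
  \[
  m_s=h(Z_s)-h(Z_0)+\sum_{j=0}^{s-1}b(Z_j)
  \]
  is a martingale, and $|m_t|_p\leq10\delta$. Doob's inequality, applied
  to the submartingale $\|m_s\|$, yields
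  \[
  |h^*|_p\leq p'|m_t|_p+t\,|b(Z_0)|_p\leq10p'\delta+4\delta\leq20p'\delta .
  \qedhere
  \]
\end{proof}

\begin{proposition}\label{pro:decay}
  Let $A\in\calM_D$, $r\in\N$ and $t\geq rD^r$. Then
  \[
  \gamma_p(\calA_t(A),c_0)^{1/p}\leq
  160p'\left(1+\frac{\gamma_p(A,c_0)^{1/p}}{r}\right).
  \]
\end{proposition}
\begin{proof}
  We may assume that $\gamma:=\gamma_p(A,c_0)$ is finite. Then the graph
  $G$ on $V$ whose edges are the pairs with $a_{xy}>0$ is connected. Take
  $f,g:V\to c_0$, and let $\delta$, $h$ and $h^*$ be as in
  Lemma~\ref{lem:smooth}. Define
  \[
  w(x)=\max\{\|h(y)-h(x)\|\;:\;d_G(x,y)\leq r\},
  \]
  where $d_G$ is the graph distance. We claim that
  \begin{equation}\label{eq:w}
  |w(Z_0)|_p\leq80p'\delta .
  \end{equation}

  Fix $\lambda>0$. For $0\leq j<D^r$ consider the events
  \[
  F_j=\{w(Z_{jr})>\lambda\},\qquad
  S_j=\Big\{\max_{0\leq i\leq r}\|h(Z_{jr+i})-h(Z_{jr})\|>\lambda\Big\}.
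  \]
  Let $U_j=\bigcup_{i<j}S_i$, and let $U$ be the union of all the $S_j$.
  Both $F_j$ and $U_j$ are determined by $Z_0,\dots,Z_{jr}$. From its
  current position, the chain follows any given path in $G$ of length at
  most $r$ with probability at least $D^{-r}$. Therefore
  \[
  \Prob(U)=\sum_j\Prob(S_j\setminus U_j)
  \geq D^{-r}\sum_j\Prob(F_j\setminus U_j)\geq\Prob(F_0)-\Prob(U).
  \]
  Since $rD^r\leq t$, we have $2h^*>\lambda$ on $U$. So
  $\Prob(w(Z_0)>\lambda)\leq2\,\Prob(2h^*>\lambda)$. Integration in
  $\lambda$ gives $|w(Z_0)|_p\leq4|h^*|_p$, and \eqref{eq:w} follows from
  Lemma~\ref{lem:smooth}.

  Now give each edge $\{x,y\}$ of $G$ the length $(w(x)+w(y))/r$, and let
  $\rho$ be the resulting path pseudometric. If $x_0,\dots,x_r$ is a path
  in $G$, then $\|h(x_0)-h(x_r)\|\leq2w(x_i)$ for every $i$. Hence
  $\|h(x_0)-h(x_r)\|$ is at most the total length of this path. Cut an
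  arbitrary path from $x$ to $y$ into pieces with $r$ edges and a last
  piece with fewer edges. This gives
  \[
  \|h(x)-h(y)\|\leq\rho(x,y)+w(y).
  \]
  Moreover, $|\rho(Z_0,Z_1)|_p\leq2|w(Z_0)|_p/r$. Applying the definition
  of $\gamma$ to the Fr\'echet map of $\rho$, we obtain
  \[
  \calE(h,h)^{1/p}\leq\left(1+\frac{2\gamma^{1/p}}{r}\right)|w(Z_0)|_p .
  \]
  Together with \eqref{eq:w} and Lemma~\ref{lem:smooth}, this shows that
  $\calE(f,g)^{1/p}\leq160p'(1+\gamma^{1/p}/r)\,\delta$.
\end{proof}

To show that this rate is optimal, we modify the matrix \eqref{eq:A}. The
axis of each shift will be selected by a random walk on an auxiliary graph,
and the new entries will be prepared outside the cube $Q$.

Fix $D\geq18$ and $t\geq D^2$, and put $k=\lfloor D/6\rfloor\geq3$. By
\cite{ES} there is a finite connected $k$-regular graph $H$ of girth larger
than $t$. Let $N$ be its number of edges. We index the coordinates of
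$\Z^N$ by these edges. For $L\in\N$ put
\[
K=NL,\qquad q=2(2N)^N,\qquad
Q=\{1,\dots,K\}^N\subset\mathbb{T}:=(\Z/2K\Z)^N .
\]
Let $\Omega$ be the set of functions $\xi:\mathbb{T}\to\{0,1,\dots,q\}$
whose support is a coset of the subgroup $L\mathbb{T}$. Such a coset has
$(2N)^N$ points, and $N^N$ of them lie in $Q$.

For $a\in\Z^N$ put $T^a\xi=\xi(\cdot+a)$. We write $T_e$ for the
translation by the unit vector indexed by the edge $e$. Divide $\Omega$
into classes of functions with the same restriction to $Q$. This
restriction determines the support, so every class has
$m=q^{(2N)^N-N^N}$ elements. Note that $m$ does not depend on $L$. Fix a
permutation $\theta$ of $\Omega$ whose cycles are exactly these classes.

Let $\widetilde A$ be the transition matrix on $H\times\Omega$ with the
following moves from $(v,\xi)$, where $j\in\{-1,0,1\}$:
\begin{equation}\label{eq:moves}
\begin{aligned}
&\text{to }(v',T_e^{\,j}\xi)\text{ with probability }\tfrac1{6k},
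 \text{ for each edge }e=\{v,v'\}\text{ and each }j;\\
&\text{to }(v,\theta^j\xi)\text{ with probability }\tfrac16,
 \text{ for each }j .
\end{aligned}
\end{equation}
Each move has the same probability as its inverse, so
$\widetilde A\in\calM_D$.

\begin{lemma}\label{lem:upper2}
  For all sufficiently large $L$,
  $\gamma_p(\widetilde A,c_0)\leq(85K)^p$.
\end{lemma}
\begin{proof}
  The letter $C$ denotes constants which may depend on $H$ and $p$, but
  not on $L$ or on the functions considered. Take $f:H\times\Omega\to c_0$
  and put $\varepsilon=\calE_{\widetilde A}(f,f)^{1/p}$. For vertices
  $v,v'$ of $H$ and a permutation $R$ of $\Omega$, let
  \[
  \alpha(v,v',R)=|f(v,\xi)-f(v',R\xi)|_p ,
  \]
  with $\xi$ uniform in $\Omega$. Since $R\xi$ is also uniform,
  \begin{equation}\label{eq:tri}
  \alpha(v,v'',SR)\leq\alpha(v,v',R)+\alpha(v',v'',S).
  \end{equation}
  The value of $\alpha$ on each single move in \eqref{eq:moves} is at most
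  $C\varepsilon$. As $H$ is connected and $\theta^m=I$, it follows that
  \begin{equation}\label{eq:cheap}
  \alpha(v,v',\theta^j)\leq C\varepsilon,\qquad
  \forall\,v,v'\in H,\ j\in\Z .
  \end{equation}

  The moves of the first kind have total probability $1/2$. So the average
  of $\alpha(v,v',T_e^{\,j})$, over the oriented edges $e=(v,v')$ and
  $j\in\{-1,0,1\}$, is at most $2\varepsilon$. Let $\beta_e$ be the
  smaller of the values of $\alpha(v,v',T_e)+\alpha(v,v',I)$ for the two
  orientations of $e$. Then
  \[
  \sum_e\beta_e\leq6N\varepsilon ,
  \]
  and we fix an edge $e_0$ with $\beta_{e_0}\leq6\varepsilon$. By
  \eqref{eq:tri}, one endpoint $v$ of each edge $e$ satisfies
  $\alpha(v,v,T_e)\leq\beta_e$. Fix a vertex $v_0$. From \eqref{eq:tri}
  and \eqref{eq:cheap} we get
  \begin{equation}\label{eq:line}
  \alpha(v_0,v_0,T_e^{\,j})\leq j\beta_e+C\varepsilon,\qquad j\geq0 .
  \end{equation}

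  Choose $i,j\in\{0,\dots,m-1\}$ and $a\in\{0,\dots,L-1\}^N$ uniformly and
  independently, and put
  \[
  R=T^a\,\theta^i\,T_{e_0}^K\,\theta^j .
  \]
  For each fixed $\xi$, the function $R\xi$ is uniform in $\Omega$.
  Indeed, $\theta^j$ makes the nonzero entries outside $Q$ independent and
  uniform. The translation $T_{e_0}^K$ preserves the support and fills $Q$
  with entries which were outside $Q$. After $\theta^i$, the function is
  therefore uniform among those with the same support as $\xi$. Finally,
  $T^a$ makes the support uniform.

  By \eqref{eq:tri}, \eqref{eq:cheap} and \eqref{eq:line}, every value of
  $R$ satisfies
  \[
  \alpha(v_0,v_0,R)\leq L\sum_e\beta_e+K\beta_{e_0}+C\varepsilon
  \leq(12K+C)\varepsilon .
  \]
  Average the $p$-th powers over $R$, and use \eqref{eq:cheap} to pass
  from $v_0$ to arbitrary vertices. This gives
  $\calE(f,f)^{1/p}\leq(12K+C)\varepsilon$.

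  Now take a second function $g$ and put
  $\eta=\calE_{\widetilde A}(f,g)^{1/p}$. The diagonal entries of
  $\widetilde A$ are at least $1/6$, so $|f(Y)-g(Y)|_p\leq6\eta$ for $Y$
  uniform in $H\times\Omega$. Hence $\varepsilon\leq7\eta$ and
  \[
  \calE(f,g)^{1/p}\leq\calE(f,f)^{1/p}+6\eta\leq(84K+C)\eta .
  \]
  This is at most $85K\eta$ when $L$ is large.
\end{proof}

\begin{proposition}\label{pro:sharp}
  There is $c>0$, depending only on $p$, such that for every $L$
  \[
  \gamma_p(\widetilde A,c_0)^{1/p}\geq\frac K8,\qquad
  \gamma_p(\calA_t(\widetilde A),c_0)^{1/p}\geq cK\,\frac{\log D}{\log t}.
  \]
\end{proposition}
\begin{proof}
  For $z\in\mathbb{T}$, let $\dep(z)$ be the distance from $z$ to
  $\mathbb{T}\setminus Q$ in the supremum metric of $\mathbb{T}$. Define
  $\varphi:H\times\Omega\to\ell^\infty_q\subset c_0$ by
  \[
  \varphi(v,\xi)_i=\max\{\dep(z)\;:\;\xi(z)=i\},\qquad i=1,\dots,q,
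  \]
  where $\max\emptyset=0$.

  Since $K/2\geq L$, the support of each $\xi$ contains a point $z$ with
  all coordinates in $(K/4,3K/4]$. For this point $\dep(z)\geq K/4$. An
  independent uniform element of $\Omega$ takes the value $\xi(z)$ with
  probability at most $(2N)^N/q=1/2$. Thus
  \begin{equation}\label{eq:spread}
  \calE(\varphi,\varphi)^{1/p}\geq K/8 .
  \end{equation}

  Consider a sequence of moves \eqref{eq:moves} from a state $x$ to a
  state $y$ which crosses each edge of $H$ at most $r$ times. We claim
  that
  \begin{equation}\label{eq:lip}
  \|\varphi(x)-\varphi(y)\|\leq r .
  \end{equation}
  At every moment, the accumulated translation has supremum norm at most
  $r$. So an entry which starts at a point $z$ with $\dep(z)>r$ stays in
  $Q$, where $\theta^{\pm1}$ does not alter it. It ends at depth at least
  $\dep(z)-r$. Hence $\varphi(y)_i\geq\varphi(x)_i-r$ for all $i$.
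  Reversing the moves gives the opposite inequality, and \eqref{eq:lip}
  follows. In particular $\calE_{\widetilde A}(\varphi,\varphi)\leq1$,
  which with \eqref{eq:spread} proves the first assertion.

  Let $\tau$ be the largest number of crossings of one edge of $H$ during
  the first $t$ steps of the stationary chain of $\widetilde A$. By
  \eqref{eq:lip},
  \[
  \calE_{\calA_t(\widetilde A)}(\varphi,\varphi)^{1/p}\leq|\tau|_p .
  \]
  The first component of the chain is a lazy simple random walk on $H$. As
  the girth exceeds $t$, the law of $\tau$ is the same as on the infinite
  $k$-regular tree. On that tree, the walk ever reaches a given neighbour
  of its current position with probability $1/(k-1)$. So an edge which has
  just been crossed is crossed at least $r$ more times with probability
  $(k-1)^{-r}$, and
  \[
  \Prob(\tau>r)\leq t\,(k-1)^{-r},\qquad r=0,1,2,\dots
  \]
  Put $r_0=\lceil\log t/\log(k-1)\rceil$. Then
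  $\Prob(\tau>r_0+r)\leq2^{-r}$, so $|\tau|_p$ exceeds $r_0$ by at most a
  constant depending on $p$. Since $D\leq6k+5\leq(k-1)^5$, we have
  $r_0\leq1+5\log t/\log D$. As $t\geq D^2$, it follows that $|\tau|_p$ is
  at most $\log t/\log D$ times a constant depending only on $p$. With
  \eqref{eq:spread}, this proves the second assertion.
\end{proof}

\begin{theorem}
  Let $X$ be a Banach space without finite cotype and $1<p<\infty$. Define
  \[
  \kappa(t,D)=\lim_{\Gamma\to\infty}\ \sup\left\{
  \frac{\gamma_p(\calA_t(A),X)}{\gamma_p(A,X)}\;:\;
  A\in\calM_D,\ \Gamma\leq\gamma_p(A,X)<\infty\right\}.
  \]
  There are $c_p,C_p>0$, depending only on $p$, such that
  \[
  c_p\left(\frac{\log D}{\log t}\right)^p\leq\kappa(t,D)\leq
  C_p\left(\frac{\log D}{\log t}\right)^p,\qquad
  \forall\,D\geq18,\ t\geq D^2 .
  \]
\end{theorem}
\begin{proof}
  By \eqref{eq:same} we may take $X=c_0$. Let
  $r=\lfloor\log t/(2\log D)\rfloor$. Then $r\geq1$,
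  $r\geq\log t/(4\log D)$ and $rD^r\leq D^{2r}\leq t$.
  Proposition~\ref{pro:decay} gives $\kappa(t,D)\leq(160p'/r)^p$, which
  proves the upper bound.

  For the lower bound, take the matrices $\widetilde A$ and let
  $L\to\infty$. By Lemma~\ref{lem:upper2} and
  Proposition~\ref{pro:sharp}, their Poincar\'e constants are eventually
  finite and tend to infinity, and
  \[
  \frac{\gamma_p(\calA_t(\widetilde A),c_0)}{\gamma_p(\widetilde A,c_0)}
  \geq\left(\frac{c}{85}\cdot\frac{\log D}{\log t}\right)^p .
  \qedhere
  \]
\end{proof}

\end{document}
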